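# Elementary proofs of the Tor and LS-category formulas for flag moment-angle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a flag complex $K$, Vylegzhanin computed Tor over the Pontryagin algebra of the moment-angle complex $\mathcal Z_K$, and deduced the Lusternik–Schnirelmann category of $\mathcal Z_K$. We give short proofs of both theorems at full strength. The first follows from a finite resolution, whose exactness is a Mayer–Vietoris induction. The second is proved independently, by removing zeros of coordinate functions and constructing an open cover. We use no cobar construction, Koszul duality, spectral sequence or group cohomology.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, containing $\varnothing$ and all singletons. It is *flag* if every set of pairwise adjacent vertices is a face. For $J\subset[m]$, put $K_J=\{I\in K:I\subset J\}$. For a pair of spaces $(D,S)$, put
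$$(D,S)^K=\{z\in D^m:\{i:z_i\notin S\}\in K\}.$$
We consider the spaces
$$\mathcal Z_K=(D^2,S^1)^K,\qquad \mathcal R_K=(D^1,S^0)^K,\qquad X=(\mathbb CP^\infty,*)^K.$$
There is a standard homotopy fibration [BP, Theorem 4.3.2]
$$\mathcal Z_K\longrightarrow X\hookrightarrow(\mathbb CP^\infty)^m. \tag{1}$$

Let $\mathbf k$ be any commutative ring with unit, and put
$$A=H_*(\Omega X;\mathbf k),\qquad B=H_*(\Omega\mathcal Z_K;\mathbf k).$$
Let $u_i\in A_1$ be the class of the $i$-th coordinate circle $S^1\simeq\Omega\mathbb CP^\infty\to\Omega X$. We identify $J\subset[m]$ with $\sum_{j\in J}e_j\in\mathbb Z^m$, and use the convention $\widetilde H_{-1}(K_\varnothing;\mathbf k)=\mathbf k$.

**Theorem A.** *Let $K$ be flag.*

1. *The classes $u_i$ give an isomorphism*
$$\mathbf k[K]^!:=\mathbf k\langle u_1,\dots,u_m\rangle\big/\big(u_i^2;\ u_iu_j+u_ju_i\text{ for }\{i,j\}\in K\big)\ \xrightarrow{\ \cong\ }\ A.$$
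*For the multigrading $\deg u_i=(-1,2e_i)$, the algebra $B$ is a homogeneous subalgebra of $A$.*
2. *For all $n\ge0$ and $J\subset[m]$,*
$$\operatorname{Tor}^B_n(\mathbf k,\mathbf k)_{(-|J|,2J)}\cong\widetilde H_{n-1}(K_J;\mathbf k),$$
*and all other multigraded components vanish.*

Let $\operatorname{cat}Y$ be the least $n$ such that $Y$ is covered by $n+1$ open sets with null-homotopic inclusions. Let $\operatorname{cdim}L$ be the least $c\ge-1$ such that $\widetilde H^q(L;\mathbb Z)=0$ for all $q>c$. The link of a face $I$ is $\operatorname{lk}I=\{I':I\cap I'=\varnothing,\ I\cup I'\in K\}$, so $\operatorname{lk}\varnothing=K$.

**Theorem B.** *Let $K$ be flag and $r\ge1$. Then*
$$\operatorname{cat}\,(D^r,S^{r-1})^K=1+\max_{J\subset[m]}\operatorname{cdim}K_J=1+\max_{I\in K}\operatorname{cdim}\operatorname{lk}I.$$
*In particular, this is the category of both $\mathcal Z_K$ and $\mathcal R_K$.*

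### Previous work

Theorem A(2), and Theorem B for $r=1,2$, are the main results of Vylegzhanin [V1, Theorems 1.2 and 1.3]. The groups $\operatorname{Tor}_1$ and $\operatorname{Tor}_2$ count generators and relations of $B$ over a field. Minimal generators had been found by Grbić, Panov, Theriault and Wu [GPTW]. The presentation in A(1) goes back to Panov and Ray [PR], and for arbitrary $\mathbf k$ it is [V1, Theorem 1.1(c)].

The proof of Theorem A in [V1] identifies $A$ with the Ext algebra of the Stanley–Reisner ring through the cobar construction. It then applies Löfwall's description of the diagonal subalgebra and two resolutions of Fröberg. The resulting infinite resolution leads to a dual Koszul complex, which a further quasi-isomorphism reduces to simplicial chains. The sequel [V2] uses the same resolution.

Over a field, Cai [C] generalised A(2) to graph products of connected Hopf algebras, using normal forms, bar constructions and a spectral sequence. Stanton and Vylegzhanin [SV] generalised the presentation in A(1) to a colimit decomposition, using Adams–Hilton models.

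The only earlier proof of Theorem B that I know is the one in [V1]. Its lower bound uses Theorem A, the Milnor–Moore spectral sequence and Ginsburg's theorem. Its upper bound uses the inequality $\operatorname{cat}\mathcal Z_K\le\operatorname{cat}\mathcal R_K$ of Beben and Grbić [BG], the asphericity of $\mathcal R_K$, the Eilenberg–Ganea and Stallings–Swan theorems, and Dranishnikov's formula for the virtual cohomological dimension of a Coxeter group.

### What is new

The contribution is the proofs. Three direct arguments replace the machinery above.

- **A finite resolution** (Proposition 2). We resolve $\mathbf k$ by principal left ideals of $A$, one for each face of $K$, with the simplicial boundary as differential. This resolution is free over $B$, and tensoring it with $\mathbf k$ gives exactly the simplicial chains of the complexes $K_J$. The presentation of $A$ is a consequence rather than an input.
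- **A lemma on removing zeros** (Lemma 3). It gives the lower bound in Theorem B without loop spaces.
- **A direct open cover** (Proposition 5). It gives the upper bound for every $K$, flag or not, and every $r$.

We assume only the fibration (1) and textbook topology, including elementary obstruction theory.

Several ideas are borrowed. The loop splitting in Lemma 1 is standard [PR], and restricting a resolution from $A$ to $B$ is the strategy of [V1]. Our resolution is modelled on the cellular chains of the Davis complex [D]. Inductions that split a flag complex into full subcomplexes appear in [PT, C, SV]. Proposition 5 adapts Bestvina's face-by-face reduction of dimension [Be].

## 2. Proof of Theorem A

Homology and unadorned tensor products in this section are over $\mathbf k$.

For $J\subset[m]$, let $X_J\subset X$ consist of the points whose coordinates outside $J$ are the base point. Coordinate projection is a retraction $\rho_J:X\to X_J$. Let $u_J\in A$ be the product of the $u_j$, $j\in J$, in increasing order.

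If $I\in K$, then $X_I=(\mathbb CP^\infty)^I$, whose loop homology is an exterior algebra. So the classes $u_i$, $i\in I$, anticommute and have square zero.

Let $Y_J$ be the homotopy fibre of the projection $X\to(\mathbb CP^\infty)^J$, and put $B_J=H_*(\Omega Y_J)$. By (1), $B_{[m]}=B$.

**Lemma 1.** *If $I\in K_J$, then $Au_I$ is a free left $B_J$-module with basis $\{u_{S\setminus I}\,u_I: I\subset S\subset J\}$.*

*Proof.* Order $J$ by listing $J\setminus I$ first and $I$ last, each in increasing order. Multiplying the coordinate circles in this order gives a map $(S^1)^J\to\Omega X$ whose composite to $\Omega(\mathbb CP^\infty)^J$ is a weak equivalence. The homotopy exact sequence therefore splits, and loop multiplication
$$\Omega Y_J\times(S^1)^J\to\Omega X$$
is a weak equivalence. By the Künneth theorem, $A$ is $B_J$-free on the elements $u_{S\setminus I}\,u_{S\cap I}$, $S\subset J$. Right multiplication by $u_I$ kills those with $S\cap I\neq\varnothing$, and sends the others to the listed members of this basis. ∎

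In particular, $B_J$ is a subalgebra of $A$.

### The resolution

Let $C(L)$ be the augmented simplicial chain complex of a complex $L$, with the face $[I]$ in degree $|I|$. Thus $H_nC(L)=\widetilde H_{n-1}(L)$. Since $Au_I\subset Au_{I\setminus i}$ for $i\in I\in K$, we have a subcomplex
$$P(J)=\bigoplus_{I\in K_J}Au_I\otimes[I]\ \subset\ A\otimes C(K_J),$$
with differential $\partial(a\otimes[I])=a\otimes\partial[I]$. Its degree zero term is $A$.

Let $F_J$ be the space of paths in $X$ that start at the base point and end in $X_J$. It is the homotopy fibre of $X_J\subset X$. The inclusion $\Omega X\subset F_J$ induces a map
$$q_J:A\to H_*(F_J).$$
A final segment of a path that lies in $X_J$ can be shrunk along itself without leaving $F_J$. This has two consequences.

- *The map $q_J$ kills $Au_j$ for $j\in J$.* Indeed, concatenation $\Omega X\times\Omega X_{\{j\}}\to F_J$ is homotopic to $(\gamma,\delta)\mapsto\gamma$.
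- *The map $q_J$ is onto.* Indeed, $\gamma\mapsto\gamma\cdot(\rho_J\gamma)^{-1}$ is a right homotopy inverse of $\Omega X\subset F_J$.

So we may augment $P(J)$ by $q_J$, obtaining a complex
$$P^+(J):\qquad\cdots\to P(J)_2\to P(J)_1\to A\xrightarrow{\ q_J\ }H_*(F_J)\to0.$$

**Proposition 2.** *If $K$ is flag, then $P^+(J)$ is exact for every $J$. Since $F_{[m]}$ is contractible, $P:=P([m])$ is therefore a finite resolution*
$$\cdots\to\bigoplus_{I\in K,\ |I|=2}Au_I\to\bigoplus_{i=1}^mAu_i\to A\to\mathbf k\to0.$$

*Proof.* We use induction on $|J|$.

*Suppose that $J\in K$.* Then $u_{S\setminus I}u_I=\pm u_S$ for $I\subset S\subset J$, so Lemma 1 gives
$$P(J)=\bigoplus_{S\subset J}B_Ju_S\otimes C(K_S).$$
For $S\ne\varnothing$, the complex $K_S$ is a simplex, so $C(K_S)$ is contractible. Thus the homology of $P(J)$ is $B_J$, in degree zero.

Since $\rho_J$ is a retraction with homotopy fibre $Y_J$, we have
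$$\pi_*\Omega X=\pi_*\Omega Y_J\oplus\pi_*\Omega X_J,\qquad \pi_*F_J=\pi_*\Omega X/\pi_*\Omega X_J.$$
Hence $\Omega Y_J\to F_J$ is a weak equivalence, and $q_J$ maps $B_J$ isomorphically onto $H_*(F_J)$. So $P^+(J)$ is exact.

*Suppose that $J\notin K$.* Since $K$ is flag, $J$ contains two non-adjacent vertices $a,b$. Put
$$J_1=J\setminus a,\qquad J_2=J\setminus b,\qquad J_0=J_1\cap J_2.$$
Then $K_J=K_{J_1}\cup K_{J_2}$ with intersection $K_{J_0}$. Likewise $X_J$ is the union of the CW subcomplexes $X_{J_1}$ and $X_{J_2}$, with intersection $X_{J_0}$.

Their preimages under the path fibration have a Mayer–Vietoris sequence: thickening the subcomplexes to their standard open neighbourhoods does not change the weak homotopy types of the preimages. The surjection $q_J$ factors through $H_*(F_{J_1})$, so this sequence is short exact:
$$0\to H_*(F_{J_0})\to H_*(F_{J_1})\oplus H_*(F_{J_2})\to H_*(F_J)\to0.$$
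Thus we have a short exact sequence of complexes
$$0\to P^+(J_0)\to P^+(J_1)\oplus P^+(J_2)\to P^+(J)\to0.$$
The first two are exact by induction, and hence so is the third. ∎

### Computing Tor

By Lemma 1 and Proposition 2, $P$ is a free resolution of $\mathbf k$ over $B$. The inclusion in (1) induces an algebra map
$$\pi:A\to\Lambda:=\Lambda_{\mathbf k}[u_1,\dots,u_m],$$
which restricts to the augmentation on $B$. It sends the $B$-basis of $Au_I$ from Lemma 1 to the $\mathbf k$-basis $\{\pm u_S:S\supset I\}$ of $\Lambda u_I$. So it induces isomorphisms $\mathbf k\otimes_BAu_I\cong\Lambda u_I$, compatible with inclusions. As chain complexes, therefore,
$$\mathbf k\otimes_BP\ \cong\ \bigoplus_{I\in K}\Lambda u_I\otimes[I]\ =\ \bigoplus_{S\subset[m]}u_S\otimes C(K_S). \tag{2}$$
Taking homology gives
$$\operatorname{Tor}_n^B(\mathbf k,\mathbf k)\cong\bigoplus_{S\subset[m]}\widetilde H_{n-1}(K_S).$$

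### The presentation and the multigrading

Put $A'=\mathbf k[K]^!$, and let $\varphi:A'\to A$ send $u_i$ to $u_i$. Proposition 2 gives $A_{>0}=\sum_i Au_i$, so $\varphi$ is onto. Define $P'$ in the same way as $P$, with $A'$ in place of $A$. Then $\varphi:P'\to P$ is onto.

The map $\varphi$ is injective on $A'_0=\mathbf k$. Suppose that it is injective on $A'_{<n}$, where $n\ge1$.

First let $a\in A'_{n-1}$ satisfy $\varphi(a)u_i=0$. Lemma 1 with $J=\{i\}$ gives $\varphi(a)\in Au_i$. By surjectivity and the induction hypothesis, $a\in A'u_i$, so $au_i=0$. Thus $P'_1\to P_1$ is injective in internal degree $n$.

Now let $x\in A'_n$ satisfy $\varphi(x)=0$, and write $x=\partial y$ with $y\in P'_1$ of internal degree $n$. By exactness, $\varphi(y)=\partial\varphi(w)$ for some $w\in P'_2$ of the same internal degree. Hence $y=\partial w$ and $x=0$. So $\varphi$ is an isomorphism, and $A$ has the stated multigrading.

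To see that $B$ is homogeneous, loop the diagonal map $X\to X\times(\mathbb CP^\infty)^m$. This gives an algebra map $\theta:A\to A\otimes\Lambda$ with
$$\theta(u_i)=u_i\otimes1+1\otimes u_i,\qquad\theta(b)=b\otimes1\quad(b\in B).$$
The first formula shows that $\theta$ preserves multidegrees. If $x=\sum b_Su_S$ with $b_S\in B$, and $S$ is maximal with $b_S\ne0$, then the coefficient of $u_S\in\Lambda$ in $\theta(x)$ is $b_S$. Hence $B=\{x:\theta(x)=x\otimes1\}$, which is homogeneous.

All bases and maps used in (2) are now homogeneous, and the summand indexed by $S$ has internal multidegree $(-|S|,2S)$. This proves Theorem A. ∎

## 3. Proof of Theorem B

This section is independent of Section 2. Fix $r\ge1$. For $z\in(\mathbb R^r)^m$, put $o(z)=\{i:z_i=0\}$, and say that $z$ *has $|o(z)|$ zeros*. For a complex $L$ on $[m]$, which need not contain all singletons, put
$$Z(L)=(D^r,S^{r-1})^L,\qquad U(L)=\{z\in(\mathbb R^r)^m:o(z)\in L\}.$$
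The set $U(L)$ is open. We recall three standard facts, with their proofs.

**(a) $Z(L)$ is a deformation retract of $U(L)$.** Let $\varepsilon(z)>0$ be the minimum of $1$ and the numbers $\max_{i\in I}|z_i|$ for $I\notin L$. Then $\{i:|z_i|<\varepsilon(z)\}\in L$, and $\varepsilon=1$ on $Z(L)$. Move each $z_i$ linearly to $z_i/\max(|z_i|,\varepsilon(z))$.

**(b) Naturally for inclusions of complexes $L$,**
$$H^*(Z(L);\mathbb Z)\cong\bigoplus_{J\subset[m]}\widetilde H^{*-(r-1)|J|-1}(L_J;\mathbb Z).$$
The cellular chains of $D^r$ have a basis $1,s,t$ in degrees $0,r-1,r$, with $\partial t=s$, where $1,s$ span the chains of $S^{r-1}$. The chains of $Z(L)$ have a basis of tensors with $t$ on $I\in L$, with $s$ on $J\setminus I$, and with $1$ outside $J\supset I$. For fixed $J$, these span a copy of the augmented simplicial chain complex of $L_J$, up to signs and the indicated shift.

**(c) Borsuk's homotopy extension theorem.** *Let $Y$ be compact metric, $C\subset Y$ closed, and $U\subset\mathbb R^N$ open. For any $f:Y\to U$, every homotopy of $f|_C$ in $U$ extends to a homotopy of $f$ in $U$.*

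By Tietze's theorem, extend the given map on $Y\times0\cup C\times[0,1]$ to $h:Y\times[0,1]\to\mathbb R^N$. Choose $\lambda:Y\to[0,1]$ equal to $1$ on $C$ and to $0$ outside the open set $\{y:h(y\times[0,1])\subset U\}$. Then use $h(y,\lambda(y)t)$.

### The lower bound

Bounds on the number of zeros of a map are meant pointwise.

**Lemma 3.** *Let $K$ be flag and $p\ge0$. Let $Y$ be compact metric and $C\subset Y$ closed. Suppose that $f:Y\to U(K)$ is null-homotopic and has fewer than $p$ zeros on $C$. Then $f$ is homotopic rel $C$ to a map with at most $p$ zeros everywhere.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. If $p=0$, then $C$ is empty, and $f$ is homotopic to a constant map with no zeros. So let $p\ge1$.

Choose a vertex $v$, let $N$ be its set of neighbours, and put $M=[m]\setminus v$. For $J\subset[m]$, the coordinates in $J$ form a map $f_J:Y\to U(K_J)\subset(\mathbb R^r)^J$. It is null-homotopic because $f$ is.

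Since $K$ is flag, $\operatorname{lk}v=K_N$. So membership in $U(K)$ is described as follows:

- if $z_v\neq0$, then $z\in U(K)$ if and only if $z_M\in U(K_M)$;
- if $z_v=0$, then $z\in U(K)$ if and only if $z_N\in U(K_N)$ and $z_i\neq0$ for all $i\in M\setminus N$.

We shall never change $f_v$. Put $W=f_v^{-1}(0)$.

*Step 1.* On $W\cap C$, the map $f_N$ has fewer than $p-1$ zeros. By induction, deform $f_N|_W$ in $U(K_N)$, rel $W\cap C$, until it has at most $p-1$ zeros. Keep the other coordinates fixed on $W$, and all coordinates fixed on $C$. This is a homotopy of $f_M|_{W\cup C}$ in $U(K_M)$, and (c) extends it over $Y$.

By the description above, adjoining $f_v$ gives a homotopy of $f$ in $U(K)$, rel $C$. So we may assume that $f_M$ has fewer than $p$ zeros on $W\cup C$.

*Step 2.* By induction, deform $f_M$ in $U(K_M)$, rel $W\cup C$, until it has at most $p$ zeros. Adjoining $f_v$ again gives a homotopy in $U(K)$, since nothing moves where $f_v=0$. The resulting map has at most $(p-1)+1$ zeros on $W$, and at most $p$ elsewhere. ∎

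**Proposition 4.** *If $K$ is flag, then $\operatorname{cat}Z(K)\ge1+\max_J\operatorname{cdim}K_J$.*

*Proof.* Let $n=\operatorname{cat}Z(K)$. Shrinking an open cover, write $Z(K)=C_0\cup\dots\cup C_n$, where each $C_p$ is closed and has null-homotopic inclusion. We deform the inclusion $f:Z(K)\to U(K)$ in steps $p=0,\dots,n$.

Suppose that $f$ has fewer than $p$ zeros on $C=C_0\cup\dots\cup C_{p-1}$. The map $f|_{C_p}$ is still null-homotopic, so Lemma 3 applies to $(C_p,C_p\cap C)$. Extend the resulting homotopy by the stationary one on $C$, and then over $Z(K)$ by (c). Now $f$ has at most $p$ zeros on $C\cup C_p$.

At the end, $f$ takes values in $U(L)$, where $L=\{I\in K:|I|\le n\}$. By (a), $f:Z(K)\to U(K)$ is a homotopy equivalence. So $H^*(U(K);\mathbb Z)\to H^*(U(L);\mathbb Z)$ is injective. By (a) and (b), every restriction map
$$\widetilde H^q(K_J;\mathbb Z)\to\widetilde H^q(L_J;\mathbb Z)$$
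is injective. Since $\dim L_J\le n-1$, we get $\operatorname{cdim}K_J\le n-1$. ∎

### The upper bound

**Proposition 5.** *For every $K$, flag or not, $\operatorname{cat}Z(K)\le d:=1+\max_{I\in K}\operatorname{cdim}\operatorname{lk}I$.*

*Proof.* For $I\in K$, the set $U_I=\{z:o(z)\subset I\}$ contracts within $U(K)$ to $(e,\dots,e)$, where $e\ne0$ is a fixed vector. To see this, first move the coordinates in $I$ linearly to $e$. Then move the others one at a time, so that at most one coordinate vanishes. We shall refine the cover of $Z(K)$ by the sets $U_I$ into $d+1$ families of disjoint open sets.

Let $Q$ be the order complex of the poset $K$, including $\varnothing$. Its vertices are the faces of $K$, and its simplices are chains of faces. Let $Q_I$ be the subcomplex spanned by the faces containing $I$. It is a cone with apex $I$ over
$$E_I=\bigcup_{I'\in K,\ I'\supsetneq I}Q_{I'},$$
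and $E_I$ is the barycentric subdivision of $\operatorname{lk}I$. Hence $\widetilde H^q(E_I;\mathbb Z)=0$ for $q\ge d$.

For $z\in Z(K)$, the sets $\{i:|z_i|<t\}$, $0<t<1$, form a chain of faces containing $o(z)$. Weight each face by the length of the interval of $t$ on which it occurs. These weights are the barycentric coordinates of a continuous map
$$\mu:Z(K)\to Q,\qquad\mu(z)\in Q_{o(z)}.$$

*Claim. There is a map $\psi:Q\to Q$ that sends each $Q_I$ into its $d$-skeleton $Q_I^d$.*

The sets $Q_I\setminus E_I$ partition $Q$, so we may define $\psi$ by downward induction on $I$. If $E_I$ is empty, put $\psi(I)=I$. Otherwise we already have $\psi:E_I\to Q_I^d$. To extend it over the cone, we must show that it is null-homotopic. Since $Q_I$ is contractible, $Q_I^d$ is $(d-1)$-connected.

- If $d\ge2$, the obstructions lie in the untwisted groups $H^q(E_I;\pi_qQ_I^d)$ for $q\ge d$. These vanish by universal coefficients.
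- If $d=1$, the target is a connected graph. The fundamental group of each component of $E_I$ has free image, and this image is trivial because $H^1(E_I;\mathbb Z)=0$. So the map lifts to the universal cover, a tree.
- If $d=0$, then $E_I$ is connected and the target is discrete.

This proves the claim.

Let $t_I(z)$, $I\in K$, be the barycentric coordinates of $\psi\mu(z)$. At most $d+1$ of them are non-zero at any point. Since $\psi\mu(z)\in Q_{o(z)}$, the inequality $t_I(z)>0$ implies $z\in U_I$. For each non-empty simplex $\sigma$ of $Q$ with $\dim\sigma\le d$, put
$$O_\sigma=\{z\in Z(K):\ t_I(z)>0\text{ for }I\in\sigma,\ \text{ and }\ t_I(z)>t_{I'}(z)\text{ for }I\in\sigma,\ I'\notin\sigma\}.$$
These open sets cover $Z(K)$, and each lies in some $U_I$. Distinct simplices of the same dimension give disjoint sets. Hence the $d+1$ open sets
$$\bigsqcup_{\dim\sigma=j}O_\sigma,\qquad j=0,\dots,d,$$
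cover $Z(K)$ and contract within $U(K)$. By (a), they contract within $Z(K)$. ∎

### Conclusion

In a flag complex, $\operatorname{lk}I$ is the full subcomplex on the vertices outside $I$ that are adjacent to every vertex of $I$. Propositions 4 and 5 therefore give
$$1+\max_J\operatorname{cdim}K_J\ \le\ \operatorname{cat}Z(K)\ \le\ 1+\max_{I\in K}\operatorname{cdim}\operatorname{lk}I\ \le\ 1+\max_J\operatorname{cdim}K_J.$$
This proves Theorem B. ∎
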